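# A short proof of the sharp threshold for factors in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghart, Heckel, Kaufmann, Müller and Pasch deduced the sharp threshold for an $F$-factor in $G(n,p)$, for every strictly 1-balanced $F$, from Kahn's theorem on perfect matchings in random hypergraphs. We replace their coupling argument by a proof of about one page, which changes one edge at a time and applies Harris's inequality once. It gives a two-sided comparison with no additive error, from which we also obtain the critical window and the hitting time theorem for every strictly 1-balanced $F$. Finally, we show that their coupling theorem is false as stated when $F=C_4$.

## 1. Introduction

Throughout, $F$ is a fixed graph with $r\ge2$ vertices and $s\ge1$ edges. We assume that it is *strictly 1-balanced*:

$$
(r-1)\,|E(J)|<s\,(|V(J)|-1)\quad\text{for every proper subgraph } J\subset F \text{ with } |V(J)|\ge2. \tag{1}
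$$

Such a graph is connected, since otherwise summing (1) over its nontrivial components would give $(r-1)s<s(r-1)$.

We always assume $r\mid n$. A *copy* is a copy of $F$ in $K_n$. A *factor* (or $F$-factor) is a spanning subgraph of $K_n$ whose components are copies. We identify copies and factors with their edge sets. Each $r$-set of vertices carries $b=r!/\operatorname{aut}(F)$ copies, so the expected number of copies in $G(n,p)$ through a given vertex is

$$
\mu=\mu(p)=b\binom{n-1}{r-1}p^s .
$$

Logarithms are natural, and "whp" means with probability tending to 1.

We give a short proof of the main theorem of Burghart, Heckel, Kaufmann, Müller and Pasch [4, Theorem 1.5], which was conjectured by Ruciński [16].

**Theorem 1.** *Let*

$$
p^*=\left(\frac{\operatorname{aut}(F)}{r!}\cdot\frac{\log n}{\binom{n-1}{r-1}}\right)^{1/s},
$$

*so that $\mu(p^*)=\log n$, and fix $\varepsilon>0$. If $p\ge(1+\varepsilon)p^*$, then whp $G(n,p)$ has an $F$-factor. If $p\le(1-\varepsilon)p^*$, then whp it has none.*

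### Previous work

Johansson, Kahn and Vu [11] found the threshold up to a constant factor. The sharp results all start from the following theorem about the binomial random $r$-uniform hypergraph $H_r(n,\rho)$.

**Theorem A** (Kahn [12]; Erdős and Rényi [6] for $r=2$). *Fix $r\ge2$ and $\varepsilon>0$. If $\binom{n-1}{r-1}\rho\ge(1+\varepsilon)\log n$, then whp $H_r(n,\rho)$ has a perfect matching. If $\binom{n-1}{r-1}\rho\le(1-\varepsilon)\log n$, then whp it has none.*

Riordan [15] deduced Theorem 1 for a class of "nice" graphs, which includes $K_r$ for $r\ge4$. He did so by coupling a family of independently selected copies into $G(n,p)$. Heckel [8] treated $K_3$.

The only previous argument for general $F$ that I know of is that of [4], which extends these couplings. It uses Riordan's classification of the configurations of copies that create further copies. It then adds dummy edges, matches the short cycles of the two models by the Chen–Stein method, and runs a conditioned sequential coupling with four kinds of error term.

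The stronger hitting time statement, proposed in [11], was known for cliques [9] and for nice graphs [5].

### What is new

Let $f(p)$ be the probability that $G(n,p)$ has a factor. Now select each copy independently with probability $\pi$, and let $h(\pi)$ be the probability that some factor consists of selected copies. The vertex sets of the selected copies form a binomial random hypergraph, so

$$
h(\pi)=\mathbb P\big(H_r(n,\rho)\text{ has a perfect matching}\big),\qquad \rho=1-(1-\pi)^b. \tag{2}
$$

We compare $f$ and $h$ directly.

**Theorem 2.** *There is a constant $C=C(F)>0$ such that, for all $n$ and all $0<p\le1$,*

$$
h\big((p/\kappa)^s\big)\le f(p)\le h(p^s),\qquad\text{where }\ \kappa=1+C(1+\mu)\,n^{-1/s}.
$$

Near the threshold $\kappa=1+o(1)$, so both halves of Theorem 1 follow at once from Theorem A. The whole proof is in Section 2. Like [4, 8, 15], we quote Theorem A without reproving it. The reduction to that theorem, which is the subject of [4], is proved here using only the following tool.

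**Harris's inequality** [7]. *For finitely many independent coins, if $X$ is an increasing function of the set of heads and $\mathcal D$ is a decreasing event, then $\mathbb E[X\mathbf 1_{\mathcal D}]\le\mathbb E[X]\,\mathbb P(\mathcal D)$.*

The earlier couplings condition on all the copies found so far. Their union can contain unintended copies, and this is the main difficulty in [4, 8]. We condition on a single factor, which contains no copies other than its components.

Theorem 2 is precise enough to give more.

**Theorem 3.** *Let $F$ be any strictly 1-balanced graph.*

*(a) If $\mu(p)=\log n+c+o(1)$ for a constant $c$, then $f(p)\to\exp(-\mathrm e^{-c})$.*

*(b) Add the edges of $K_n$ in uniformly random order. Whp the first graph in which every vertex lies in a copy of $F$ has an $F$-factor.*

This is proved in Section 3, using Kahn's hitting time theorem in place of Theorem A. To my knowledge it is new in this generality. Our proofs never use that an edge has two vertices, so Theorems 1–3 also hold for strictly 1-balanced $u$-uniform hypergraphs $F$, with $H_u(n,p)$ in place of $G(n,p)$.

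The coupling itself is stated as a second result in [4, Theorem 1.6]. We do not reprove it: Section 4 shows that it fails for $F=C_4$. Sections 3 and 4 are not needed for Theorem 1.

**Sources of the ideas.** Replacing a shared random variable by independent ones, one edge at a time, is a classical device of McDiarmid [14] and of van den Berg and Kesten [2]. It gives the upper bound in Theorem 2. The new point is that the inequality can be reversed at the price of the factor $\kappa$. Paying for a local change by a small change of parameter is in the spirit of Aizenman and Grimmett [1]. Riordan [15] also uses Harris's inequality to discard negative information, and Lemma 4 is a simple case of a count used in [4, 5, 15].

## 2. Proof of Theorems 1 and 2

We first bound the expected number of copies through an edge of a planted factor. This lemma fixes the constant $C$.

**Lemma 4.** *If $C=C(F)$ is large enough, then for every factor $M$ and every edge $e\in M$,*

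$$
\sum_{\text{copies }B\ni e}p^{|B\setminus M|}\le\kappa .
$$

*Proof.* The component $A$ of $M$ containing $e$ contributes 1.

For any other copy $B\ni e$, let $J$ be the graph with vertex set $V(B)$ and edge set $B\cap M$. Say $J$ has $j\ge1$ edges and $k$ components, counting isolated vertices. We have $J\ne B$, since otherwise the connected graph $B$ would lie in $A$. Summing (1) over the nontrivial components of $J$ gives $(r-1)j<s(r-k)$. Both sides are integers, so

$$
(r-1)j/s-(r-k)\le-1/s .
$$

Each component of $J$ lies in a component of $M$, and one of them lies in $A$. Thus $V(B)$ is covered by $A$ and at most $k-1$ other components of $M$, which leaves $O(n^{k-1})$ choices for $B$. Since $p^s=O(\mu n^{-(r-1)})$, the copies with given $j$ and $k$ contribute

$$
O\big(n^{k-1}p^{s-j}\big)=O\big(\mu^{1-j/s}\,n^{(r-1)j/s-(r-k)}\big)=O\big((1+\mu)\,n^{-1/s}\big).
$$

The implied constants depend only on $F$, and there are at most $rs$ pairs $(j,k)$. ∎

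### Proof of Theorem 2

Fix $0<q\le p$. For each $S\subseteq E(K_n)$, define *model $S$* by placing independent coins on the edges as follows.

- An edge outside $S$ carries one coin, with heads probability $p$. It is shared by all copies containing that edge.
- An edge in $S$ carries a separate coin, with heads probability $q$, for each copy containing that edge.

Thus every copy has $s$ coins, one on each of its edges. The coins of a factor are those of its components. The model *succeeds* if all the coins of some factor show heads. Let $P_S$ be the probability of success. Then

$$
P_\varnothing=f(p),\qquad P_{E(K_n)}=h(q^s).
$$

**Changing one edge.** Fix $S$ and $e\notin S$, and put $S'=S\cup\{e\}$. Models $S$ and $S'$ differ only on $e$, so toss the coins on all other edges first. Call a copy or a factor *ready* if all its coins on edges other than $e$ show heads. Let $X$ be the number of ready copies containing $e$. Let $\mathcal P$ be the event that some factor is ready and every ready factor contains $e$.

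If $\mathcal P$ fails, the outcome is already decided and is the same in both models. If $\mathcal P$ holds, then given the coins tossed so far:

- model $S$ succeeds with probability exactly $p$;
- model $S'$ succeeds with probability at least $q$, because a ready factor has only one coin on $e$;
- model $S'$ succeeds with probability at most $qX$, because some ready copy must get heads on $e$.

Therefore

$$
(q-p)\,\mathbb P(\mathcal P)\ \le\ P_{S'}-P_S\ \le\ q\,\mathbb E[X\mathbf 1_{\mathcal P}]-p\,\mathbb P(\mathcal P). \tag{3}
$$

**Bounding $X$.** We claim that

$$
\mathbb E[X\mathbf 1_{\mathcal P}]\le\kappa\,\mathbb P(\mathcal P). \tag{4}
$$

List all factors in a fixed order, with those avoiding $e$ first. Then $\mathcal P$ says exactly that there is a first ready factor and that it contains $e$. So $\mathcal P$ is the disjoint union, over factors $M\ni e$, of the events $\mathcal R_M\cap\mathcal D_M$, where

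$$
\mathcal R_M=\{M\text{ is ready}\},\qquad \mathcal D_M=\{\text{no factor before }M\text{ is ready}\}.
$$

Conditioning on $\mathcal R_M$ sets some coins on edges of $M$ to heads. All other coins remain independent, with their original probabilities. To be ready, a copy $B\ni e$ needs heads on each edge of $B\setminus M$, and these coins are unaffected by the conditioning. Since $q\le p$, Lemma 4 gives $\mathbb E[X\mid\mathcal R_M]\le\kappa$.

Now $X$ is increasing and $\mathcal D_M$ is decreasing, so Harris's inequality gives

$$
\mathbb E[X\mathbf 1_{\mathcal D_M}\mid\mathcal R_M]\le\kappa\,\mathbb P(\mathcal D_M\mid\mathcal R_M).
$$

Multiplying by $\mathbb P(\mathcal R_M)$ and summing over $M\ni e$ proves (4).

**Conclusion.** Add the edges of $K_n$ to $S$ one at a time. If $q=p$, then $P_S$ never decreases, by (3). Hence $f(p)\le h(p^s)$. If $q=p/\kappa$, then $P_S$ never increases, by (3) and (4). Hence $f(p)\ge h((p/\kappa)^s)$. ∎

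### Proof of Theorem 1

By monotonicity we may take $\varepsilon<1$ and $p=(1\pm\varepsilon)p^*$. Then $\mu=(1\pm\varepsilon)^s\log n$ and $\kappa=1+o(1)$. For both $\pi=p^s$ and $\pi=(p/\kappa)^s$, the value of $\rho$ in (2) satisfies

$$
\binom{n-1}{r-1}\rho\sim(1\pm\varepsilon)^s\log n .
$$

By Theorem A, both bounds in Theorem 2 tend to 1 for the plus sign and to 0 for the minus sign. ∎

## 3. The critical window and the hitting time

We use the following theorem.

**Theorem B** (Kahn [13, Theorem 1.3]; Bollobás and Thomason [3] for $r=2$). *Add the $r$-subsets of $[n]$ in uniformly random order. Whp the first hypergraph with no isolated vertex has a perfect matching.*

We also use the standard Harris–Janson bounds [10, Section 2.2]. For a family $\mathcal A$ of copies, let $\Delta$ be the sum of $p^{|A\cup B|}$ over pairs of distinct $A,B\in\mathcal A$ that share an edge. Then

$$
(1-p^s)^{|\mathcal A|}\le\mathbb P\big(G(n,p)\text{ contains no member of }\mathcal A\big)\le\exp\big(-|\mathcal A|p^s+\Delta\big). \tag{5}
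$$

### Proof of Theorem 3(a)

Here $\kappa=1+o(1/\log n)$. So for both $\pi=p^s$ and $\pi=(p/\kappa)^s$, the value of $\rho$ in (2) satisfies $\binom{n-1}{r-1}\rho=\log n+c+o(1)$. For fixed $k$, any $k$ given vertices are isolated in $H_r(n,\rho)$ with probability

$$
(1-\rho)^{k\binom{n-1}{r-1}-O(n^{r-2})}\sim(\mathrm e^{-c}/n)^k .
$$

By the method of factorial moments, the probability of having no isolated vertex tends to $\exp(-\mathrm e^{-c})$. By Theorem B, so does the probability of having a perfect matching. Now apply (2) and Theorem 2. ∎

### Proof of Theorem 3(b)

Call a vertex *uncovered* in a graph $G$ if it lies in no copy contained in $G$. Let $\mathcal C$ be the set of graphs on $[n]$ with no uncovered vertex. Let $\mathcal B$ be the set of graphs in $\mathcal C$ with no factor. For $G\in\mathcal C$, let $Y(G)$ be the number of edges $e\in G$ with $G-e\notin\mathcal C$. Put $Y(G)=0$ for $G\notin\mathcal C$.

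In Steps 1 and 2, $G=G(n,p)$ with $\mu=\log n+c+o(1)$. Every copy $A$ is a component of some factor $M$, and $|B\setminus A|\ge|B\setminus M|$ for every copy $B$. Applying Lemma 4 to each edge of $A$ therefore gives

$$
\sum_{B\ne A,\ B\cap A\ne\varnothing}p^{|B\setminus A|}\le s(\kappa-1)=o(1/\log n). \tag{6}
$$

**Step 1: $\mathbb P(G\in\mathcal B)=o(1)$.** Fix $k$, and let $\mathcal A$ consist of the copies meeting a given set of $k$ vertices. Then $|\mathcal A|p^s=k\mu+o(1)$, and (6) gives $\Delta=o(1)$. By (5), the $k$ vertices are all uncovered with probability $(1+o(1))(\mathrm e^{-c}/n)^k$.

So the number $Z$ of uncovered vertices has $k$th factorial moment tending to $\mathrm e^{-ck}$. Hence

$$
\mathbb E Z^2=O(1)\qquad\text{and}\qquad\mathbb P(G\in\mathcal C)\to\exp(-\mathrm e^{-c}). \tag{7}
$$

By part (a), $\mathbb P(G\in\mathcal B)=\mathbb P(G\in\mathcal C)-f(p)=o(1)$.

**Step 2: $\mathbb E Y^2=O(\log^2n)$.** Call a pair $(v,A)$ *fragile* if $A\subseteq G$ is a copy through $v$, and $v$ is uncovered in the graph $G\setminus A$ obtained by deleting the edges of $A$.

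If $e$ is counted by $Y$, choose a vertex $v$ that is uncovered in $G-e$ and a copy $A\subseteq G$ through $v$. Then $e\in A$ and $(v,A)$ is fragile. So $Y$ is at most $s$ times the number of fragile pairs.

If $(v,A)$ and $(w,B)$ are both fragile, then two independent events occur: $A\cup B\subseteq G$, and $v,w$ are uncovered in $G\setminus(A\cup B)$. The second event has probability at most

$$
(1-p)^{-2s}\,\mathbb P(v,w\text{ are uncovered in }G).
$$

Indeed, together with the independent event $G\cap(A\cup B)=\varnothing$, it implies that $v$ and $w$ are uncovered in $G$.

For any $v$ and $w$, possibly equal, (6) shows that the sum of $p^{|A\cup B|}$ over copies $A$ through $v$ and $B$ through $w$ is at most $\mu(\mu+1+o(1))$. Summing over $v$ and $w$ gives $\mathbb EY^2=O(\mu^2\,\mathbb EZ^2)=O(\log^2n)$.

By Steps 1 and 2 and the Cauchy–Schwarz inequality,

$$
\mathbb E\big[Y(G)\mathbf 1_{\{G\in\mathcal B\}}\big]=o(\log n). \tag{8}
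$$

For fixed $K>0$, this holds uniformly over all $p$ with $|\mu(p)-\log n|\le K$, because every such sequence has a subsequence along which $\mu-\log n$ converges.

**Step 3: integrating over the window.** Give the edges independent uniform arrival times in $[0,1]$, and let $G_p$ be the graph at time $p$. Let $\tau$ be the first time $p$ with $G_p\in\mathcal C$. We must show that $\mathbb P(G_\tau\in\mathcal B)\to0$.

Fix $K>0$ and define $p_\pm$ by $\mu(p_\pm)=\log n\pm K$. Sum over the edge that arrives at time $\tau$, and condition on its arrival time. This gives

$$
\begin{aligned}
\mathbb P\big(p_-<\tau\le p_+,\ G_\tau\in\mathcal B\big)
&=\sum_e\int_{p_-}^{p_+}\mathbb P\big(G_p-e\notin\mathcal C,\ G_p+e\in\mathcal B\big)\,dp\\
&=\int_{p_-}^{p_+}\mathbb E\big[Y(G_p)\mathbf 1_{\{G_p\in\mathcal B\}}\big]\,\frac{dp}{p}.
\end{aligned}
$$

The second equality holds because the event in the first integrand is independent of $\{e\in G_p\}$, which has probability $p$.

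Since $\log(p_+/p_-)=O(1/\log n)$, the last integral is $o(1)$ by (8). By (7),

$$
\mathbb P(p_-<\tau\le p_+)\to\exp(-\mathrm e^{-K})-\exp(-\mathrm e^{K}),
$$

and this limit tends to 1 as $K\to\infty$. ∎

## 4. The coupling fails for the 4-cycle

Theorem 1.6 of [4] (arXiv version of November 2024) asserts that for every strictly 1-balanced $F$ there are $\delta,\varepsilon>0$ with the following property. If $p\le n^{-(r-1)/s+\varepsilon}$ and copies are selected independently with probability $\pi\le(1-n^{-\delta})p^s$, then there is a coupling in which whp every selected copy lies in $G(n,p)$.

The graph $C_4$ is strictly 1-balanced, so the next proposition, with $\pi=(1-n^{-\delta})p^4$, contradicts this assertion.

**Proposition 5.** *Let $F=C_4$, $p=p^*$ and $\pi\sim p^4$. In every coupling, the probability that all selected copies lie in $G(n,p)$ is at most $1/2+o(1)$.*

*Proof.* Here $p^4=\Theta(n^{-3}\log n)$. The expected number of subgraphs $K_{2,4}$ in $G(n,p)$ is

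$$
m=\binom n2\binom{n-2}4p^8=\Theta(\log^2n).
$$

A $K_{2,4}$ contains six 4-cycles. They form three pairs, each of which partitions its edges. Call a $K_{2,4}$ in $K_n$ *marked* if both cycles of one of these pairs are selected. This has probability $1-(1-\pi^2)^3\sim3p^8$. So the number $W$ of marked subgraphs satisfies $\mathbb EW\sim3m$.

Two distinct subgraphs $K_{2,4}$ are marked independently unless they share a 4-cycle. In that case they span at most eight vertices, and marking both requires at least three of their 4-cycles to be selected. Hence

$$
\operatorname{Var}W\le\mathbb EW+O(n^8\pi^3)=\mathbb EW+o(1).
$$

By Chebyshev's inequality, $W\ge2m$ whp.

If all selected copies lie in $G(n,p)$, then so does every marked $K_{2,4}$. But by Markov's inequality, $G(n,p)$ contains at least $2m$ subgraphs $K_{2,4}$ with probability at most $1/2$. ∎

The affected step in [4] is the proof of Proposition 4.4, which treats the correspondence between "clean $F$-cycles" and "clean d-cycles" as a bijection. The three pairs above are different clean $F$-cycles with the same d-cycle. The couplings of Riordan and Heckel for nice graphs and for $K_3$ are not affected, and Section 2 proves Theorem 1 for every strictly 1-balanced $F$, including $C_4$.
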